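\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{eg}[lma]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\id}{\mathrm{id}}

\title[Crossed products of cancellative semigroups]{A short proof of the
isomorphism theorems for crossed products of cancellative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a left cancellative semigroup $S$ act on a C*-algebra by injective
endomorphisms with ideal images. M.~Aukhadiev showed that the crossed product
is isomorphic to a crossed product by the universal inverse semigroup $S^*$,
and, for a left Ore semigroup, to a partial crossed product by the group of
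quotients. We derive both isomorphisms from one elementary observation: the
partial automorphisms implemented in a fixed representation, paired with the
operators implementing them, form an inverse semigroup. The same proof serves
unital and non-unital algebras. We also show that, contrary to an assertion in
his paper, $S^*$ need not be E-unitary when $S$ embeds in a group.
\end{abstract}

\maketitle

\section{Introduction}

An injective endomorphism of a C*-algebra $A$ whose image is an ideal can be
inverted on that ideal. So an action $\alpha$ of a semigroup $S$ by such
endomorphisms gives rise to an action $\tilde\alpha$ of an inverse semigroup,
and in good cases to a partial action $\hat\alpha$ of a group. One would like
to know that the crossed product is unchanged by these passages. This is the
content of the main results on crossed products in the paper \cite{Auk} of
M.~Aukhadiev. He attaches to a left cancellative semigroup $S$ a universal
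inverse semigroup $S^*$ and obtains the isomorphisms
$$A\rtimes_\alpha S\cong A\rtimes_{\tilde\alpha}S^*,\qquad
  A\rtimes_\alpha S\cong A\rtimes_{\hat\alpha}G,$$
the second one when $G=S^{-1}S$ is a group. These are Theorems 7.15, 7.21 and
8.11 of \cite{Auk}; we follow the numbering of the arXiv version.

The proof in \cite{Auk} has five stages. An induction on monomials shows that
the isometries of a covariant representation generate an inverse semigroup. A
second induction, with approximations, finds the ranges of the monomials. Then
dense *-subalgebras of the two crossed products are matched. The non-unital
case is reduced to the unital one by means of multiplier algebras. For the
group $G$, the semigroup $S^*$ is realized as a quotient of Exel's semigroup
$S(G)$ from \cite{Exel}, and a theorem of Exel and Vieira \cite{EV} is applied.

We avoid all of these stages by placing the covariance condition in the target
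of the representation. In Section \ref{secpairs} we attach to a representation
$\pi$ of $A$ an inverse semigroup $N_\pi$, which depends neither on $S$ nor on
$\alpha$. A covariant representation is then simply a lift of the action to
$N_\pi$, and it extends to $S^*$ by the very definition of $S^*$. The idea of
pairing partial automorphisms with partial isometries is due to N.~Sieben. In
Proposition 4.4 of \cite{Sieben} he considers the pairs generated by a given
covariant representation of a partial action, after computing the initial and
final spaces of all words. Our change is to take all pairs at once. It is then
enough to check a product of two elements.

Section \ref{seccross} contains the first isomorphism. The argument uses
neither a unit in $A$ nor extendibility of $\alpha$, which is assumed in
\cite{Auk} when $A$ is non-unital.

In Section \ref{secore} we get the second isomorphism in the same way, without
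passing through $S^*$ or $S(G)$. The one extra ingredient is the formula
$s^{-1}t\mapsto\rho_s^*\rho_t$. It is well known for isometries on a Hilbert
space with commuting range projections (see the chapter on semigroups of
isometries in \cite{Book}), and it occurs in Lemma 8.8 of \cite{Auk}. We verify
it in an arbitrary inverse semigroup.

Section \ref{secunitary} is not needed for the isomorphisms. It concerns
another assertion of \cite{Auk}, that $S^*$ is E-unitary whenever $S$ embeds in
a group. We prove this for left Ore semigroups and give a counterexample to the
general statement.

\begin{pgr}\label{pgr:inv}
We fix the terminology; see \cite{Lawson} for inverse semigroups. All
semigroups have a unit. Homomorphisms preserve units, and no condition is put
on zeros. A semigroup $P$ is \emph{inverse} if for each $x\in P$ there is
exactly one $x^*\in P$ with $xx^*x=x$ and $x^*xx^*=x^*$. By Vagner's theorem,
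if such elements $x^*$ exist for all $x$, then they are unique if and only if
the idempotents of $P$ commute. Homomorphisms of inverse semigroups preserve
the operation $*$.
\end{pgr}

\begin{pgr}\label{pgr:univ}
Let $S$ be a left cancellative semigroup. Its \emph{universal inverse
semigroup} $S^*$ is the inverse semigroup with unit given by generators $v_s$,
$s\in S$, and relations $v_sv_t=v_{st}$, $v_s^*v_s=1$. Call a homomorphism
$\rho$ from $S$ to an inverse semigroup $P$ \emph{isometric} if
$\rho_s^*\rho_s=1$ for all $s$. The presentation says that every such $\rho$
extends to a unique homomorphism $\tilde\rho\colon S^*\to P$ with
$\tilde\rho_{v_s}=\rho_s$, and that every homomorphism $S^*\to P$ arises in
this way.
\end{pgr}

\begin{pgr}\label{pgr:actions}
Ideals of a C*-algebra $A$ are closed and two-sided. The *-isomorphisms between
ideals of $A$, composed on the largest possible domain, form an inverse
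semigroup $\mathcal I(A)$. An \emph{injective action with ideal images} of $S$
on $A$ is the same thing as an isometric homomorphism
$\alpha\colon S\to\mathcal I(A)$. A \emph{unital action} of $S^*$ is a
homomorphism $S^*\to\mathcal I(A)$. By \ref{pgr:univ}, the map
$\alpha\mapsto\tilde\alpha$ is a bijection between these two classes of
actions.
\end{pgr}

\section{The inverse semigroup of a representation}\label{secpairs}

\begin{pgr}
Let $\pi$ be a non-degenerate representation of $A$ on $H$. For an ideal $I$
let $p_I$ be the projection onto $\overline{\pi(I)H}$. It is the strong limit
of $\pi(e_\lambda)$ for any approximate unit $e_\lambda$ of $I$, and it
commutes with $\pi(A)$. Since $\overline{IK}=I\cap K$ for ideals $I,K$, we have
$p_Ip_K=p_{I\cap K}$. Also $p_A=1$.

Denote by $N_\pi$ the set of all pairs $(\theta,u)\in\mathcal I(A)\times B(H)$
such that
\begin{equation}\label{pair}
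u^*u=p_{\dom\theta},\qquad
u\pi(a)u^*=\pi(\theta(a))\quad\text{for all }a\in\dom\theta .
\end{equation}
\end{pgr}

\begin{lma}\label{lma:pairs}
Under coordinatewise multiplication $N_\pi$ is an inverse semigroup with unit
$(\id_A,1)$, and $(\theta,u)^*=(\theta^{-1},u^*)$.
\end{lma}

\begin{proof}
Let $(\theta,u)\in N_\pi$ and $I=\dom\theta$. Then $u$ is a partial isometry
and $u=up_I$. Given an ideal $K$, let $a$ in (\ref{pair}) run through an
approximate unit of $I\cap K$. In the strong limit we get
\begin{equation}\label{move}
up_Ku^*=up_{I\cap K}u^*=p_{\theta(I\cap K)}.
\end{equation}
For $K=A$ this reads $uu^*=p_{\ran\theta}$. Moreover,
$u^*\pi(\theta(a))u=p_I\pi(a)p_I=\pi(a)$ for $a\in I$. Hence
$(\theta^{-1},u^*)\in N_\pi$.

Let $(\eta,w)$ be a second element of $N_\pi$. Applying (\ref{move}) to
$(\eta^{-1},w^*)$, we find
$$(uw)^*(uw)=w^*p_Iw=p_{\eta^{-1}(I\cap\ran\eta)}=p_{\dom\theta\eta}.$$
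For $a\in\dom\theta\eta$ we have
$uw\pi(a)w^*u^*=u\pi(\eta(a))u^*=\pi(\theta\eta(a))$. Thus $N_\pi$ is a
semigroup, in which $(\theta^{-1},u^*)$ is an inverse of $(\theta,u)$.

If $(\theta,u)$ is idempotent, then $\theta=\id_I$, and the idempotent
contraction $u$ is a projection, so $u=u^*u=p_I$. The pairs $(\id_I,p_I)$
commute with each other, and Vagner's theorem applies.
\end{proof}

For $n=(\theta,u)\in N_\pi$ put $X(n)=u\pi(\dom\theta)\subset B(H)$.
Multiplying the second equation in (\ref{pair}) by $u$ on the right gives
\begin{equation}\label{twine}
u\pi(a)=\pi(\theta(a))u\quad\text{for all }a\in\dom\theta .
\end{equation}

\begin{lma}\label{lma:gen}
For any C*-subalgebra $B\subset B(H)$, the set
$\{n\in N_\pi\colon X(n)\subset B\}$ is closed under inverses and products.
\end{lma}

\begin{proof}
Let $n=(\theta,u)$ and $m=(\eta,w)$. By (\ref{twine}),
$X(n)^*=u^*\pi(\ran\theta)=X(n^*)$. The C*-algebra $\dom\theta\eta$ is spanned
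by the squares $b^2$ of its elements, and by (\ref{twine}) again
$$uw\pi(b^2)=u\pi(\eta(b))\cdot w\pi(b)\in X(n)X(m).$$
So $X(nm)$ lies in the linear span of $X(n)X(m)$.
\end{proof}

\section{Crossed products by $S$ and by $S^*$}\label{seccross}

Throughout this section and the next, $\alpha$ is an injective action with
ideal images of $S$ on an arbitrary C*-algebra $A$.

\begin{dfn}\label{dfn:cov}
Let $\pi$ be a non-degenerate representation of $A$ on $H$. A \emph{covariant
representation} of $\alpha$ is a pair $(\pi,T)$, where $T$ is a representation
of $S$ by isometries on $H$ and $T_s\pi(a)T_s^*=\pi(\alpha_s(a))$ for $s\in S$,
$a\in A$ (\cite{Laca}).

A covariant representation of $\tilde\alpha$ is a pair $(\pi,U)$, where $U$ is
a unital *-representation of $S^*$ on $H$, each $U_x$ has initial projection
$p_{\dom\tilde\alpha_x}$ and final projection $p_{\ran\tilde\alpha_x}$, and
$U_x\pi(a)U_x^*=\pi(\tilde\alpha_x(a))$ for $a\in\dom\tilde\alpha_x$
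(\cite{Sieben}).
\end{dfn}

\begin{dfn}\label{dfn:cross}
Let $(\Gamma,\beta)$ be $(S,\alpha)$ or $(S^*,\tilde\alpha)$. For a covariant
representation $(\pi,U)$ of $\beta$ let $C^*(\pi,U)$ be the C*-algebra with
generators
$$U_x\pi(a),\qquad x\in\Gamma,\quad a\in\dom\beta_x .$$
Call $(\pi,U)$ \emph{universal} if the norm of every *-polynomial in these
generators is at least as large as in any other covariant representation. The
\emph{crossed product} $A\rtimes_\beta\Gamma$ is $C^*(\pi,U)$ for any universal
$(\pi,U)$.
\end{dfn}

Universal representations exist: for each polynomial choose a sequence of
covariant representations approaching the supremum of its norms, and add them
all up. A covariant representation with a universal direct summand is itself
universal.

\begin{pgr}\label{pgr:usual}
Let us check that these are the crossed products used in \cite{Auk}. For $S^*$,
the generator $U_x\pi(a)=\pi(\tilde\alpha_x(a))U_x$ is the image of
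$\tilde\alpha_x(a)\delta_x$ under the integrated form $\pi\times U$. So we have
just restated the definition of \cite{Sieben}. For $S$ and unital $A$, the
algebra $C^*(\pi,T)$ is generated by $\pi(A)$ and the isometries $T_s$, as in
\cite{Laca}.

For non-unital $A$, the definition of \cite{Larsen} adopted in \cite{Auk} uses
the generators $\pi(a)T_s$. It is applied to \emph{extendible} actions, for
which $\alpha_s(e_\lambda)$ converges strictly in $M(A)$, where $e_\lambda$ is
an approximate unit of $A$. In this case, for $a\in A$ the net
$a\alpha_s(e_\lambda)$ converges in norm to an element $\alpha_s(b)$ of the
ideal $\alpha_s(A)$. Taking strong limits and using (\ref{twine}), we get
$$\pi(a)T_s=\lim\pi(a)T_s\pi(e_\lambda)=\lim\pi(a\alpha_s(e_\lambda))T_s
  =T_s\pi(b).$$
Together with (\ref{twine}) this gives $\pi(A)T_s=T_s\pi(A)$. Hence
$C^*(\pi,T)$ is generated by the elements $\pi(a)T_s$, has $\pi(e_\lambda)$ as
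an approximate unit, and has the $T_s$ as multipliers. If $(\pi,T)$ is
universal and $(\pi',T')$ is covariant, then $T_s\pi(a)\mapsto T'_s\pi'(a)$
defines a non-degenerate representation, whose extension to multipliers sends
$T_s$ to $T'_s$. These are the properties which define the crossed product of
\cite{Larsen}. (For crossed products by a single non-extendible endomorphism,
see \cite{Kw}.)
\end{pgr}

\begin{lma}\label{lma:cov}
Restriction to $S$ is a bijection from the covariant representations $(\pi,U)$
of $\tilde\alpha$ onto the covariant representations $(\pi,T)$ of $\alpha$, and
$C^*(\pi,U)=C^*(\pi,T)$.
\end{lma}

\begin{proof}
Compare Definition \ref{dfn:cov} with (\ref{pair}) and Lemma \ref{lma:pairs}.
The pair $(\pi,T)$ is covariant exactly when $\rho_s=(\alpha_s,T_s)$ is an
isometric homomorphism $S\to N_\pi$. The pair $(\pi,U)$ is covariant exactly
when $x\mapsto(\tilde\alpha_x,U_x)$ is a homomorphism $S^*\to N_\pi$. The first
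coordinate of $\tilde\rho$ extends $\alpha$, so it equals $\tilde\alpha$. The
bijection is therefore \ref{pgr:univ} with $P=N_\pi$.

The algebra $C^*(\pi,T)$ is generated by the sets $X(\rho_s)$, and $C^*(\pi,U)$
by the sets $X(\tilde\rho_x)$. Each $\tilde\rho_x$ is a product of elements
$\rho_s$ and $\rho_s^*$, so the two algebras coincide by Lemma \ref{lma:gen}.
\end{proof}

\begin{thm}\label{thm:main}
Let $\alpha$ be an injective action with ideal images of a left cancellative
semigroup $S$ on a C*-algebra $A$, and let $\tilde\alpha$ be the corresponding
unital action of $S^*$. Then
$A\rtimes_\alpha S\cong A\rtimes_{\tilde\alpha}S^*$.
\end{thm}

\begin{proof}
Restriction respects direct sums. By Lemma \ref{lma:cov}, a universal
representation of $\alpha$ extends to a covariant representation of
$\tilde\alpha$. Add to this extension a universal representation of
$\tilde\alpha$, and call the sum $(\pi,U)$. Both $(\pi,U)$ and its restriction
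$(\pi,T)$ have a universal summand, so both are universal. Thus
\[A\rtimes_\alpha S=C^*(\pi,T)=C^*(\pi,U)=A\rtimes_{\tilde\alpha}S^*.\qedhere\]
\end{proof}

\section{Ore semigroups and partial crossed products}\label{secore}

In this section $S$ is a \emph{left Ore semigroup}, that is, a subsemigroup of
a group $G$ with $G=S^{-1}S$. Any $s,s'\in S$ have a common left multiple
$rs=r's'$, as one sees by writing $s's^{-1}=(r')^{-1}r$.

\begin{pgr}\label{pgr:partial}
A map $\mu$ from $G$ to an inverse semigroup is a \emph{partial homomorphism}
if for all $g,h\in G$
\begin{equation}\label{partial}
\mu_1=1,\qquad \mu_{g^{-1}}=\mu_g^*,\qquad
\mu_g\mu_h\mu_h^*=\mu_{gh}\mu_h^* .
\end{equation}
The same equations for a map $G\to B(H)$ define a \emph{partial
representation}. We use two standard descriptions. First, the partial actions
of $G$ on $A$ are the partial homomorphisms $\theta\colon G\to\mathcal I(A)$
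(Proposition 4.1 of \cite{Exel}). Second, call $(\pi,W)$ a covariant
representation of $\theta$ if $\pi$ is non-degenerate, $W$ is a partial
representation, and each pair $(\theta_g,W_g)$ satisfies (\ref{pair}). Then the
non-degenerate representations of the full partial crossed product
$A\rtimes_\theta G$ are exactly the integrated forms
$a\delta_g\mapsto\pi(a)W_g$, $a\in\ran\theta_g$, of these pairs (\cite{Mc};
Chapter 13 of \cite{Book}). In other words, $A\rtimes_\theta G$ is given by
Definition \ref{dfn:cross} with $(\Gamma,\beta)=(G,\theta)$.
\end{pgr}

\begin{lma}\label{lma:ore}
Let $P$ be an inverse semigroup. Restriction to $S$ is a bijection from the
partial homomorphisms $\mu\colon G\to P$ with $\mu_t^*\mu_t=1$ for all $t\in S$
onto the isometric homomorphisms $\rho\colon S\to P$. The extension of $\rho$
is given by $\hat\rho_{s^{-1}t}=\rho_s^*\rho_t$.
\end{lma}

\begin{proof}
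Given such a $\mu$, take $h=t\in S$ in (\ref{partial}) and multiply by $\mu_t$
on the right:
\begin{equation}\label{right}
\mu_g\mu_t=\mu_{gt}\quad\text{for all }g\in G,\ t\in S.
\end{equation}
So $\mu|_S$ is an isometric homomorphism, and it determines $\mu$ by
$\mu_{s^{-1}t}=\mu_s^*\mu_t$.

Conversely, let $\rho$ be given. If $s^{-1}t=(s')^{-1}t'$, choose $rs=r's'$.
Then $rt=r't'$, and
$\rho_s^*\rho_t=\rho_{rs}^*\rho_{rt}=\rho_{r's'}^*\rho_{r't'}
=\rho_{s'}^*\rho_{t'}$. Hence $\hat\rho$ is well defined. It extends $\rho$ and
satisfies the first two equations in (\ref{partial}). For $g,h\in G$, pass to a
common left multiple of the numerator of $g$ and the denominator of $h$, so
that $g=s^{-1}t$ and $h=t^{-1}r$ with $r,s,t\in S$. Since idempotents commute,
\[\hat\rho_g\hat\rho_h\hat\rho_h^*
 =\rho_s^*(\rho_t\rho_t^*)(\rho_r\rho_r^*)\rho_t
 =\rho_s^*\rho_r\rho_r^*\rho_t=\hat\rho_{gh}\hat\rho_h^* .\qedhere\]
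\end{proof}

For $P=\mathcal I(A)$ we obtain the partial action
$\hat\alpha_{s^{-1}t}=\alpha_s^{-1}\alpha_t$ of $G$ on $A$. It is the only
partial action extending $\alpha$, so it is the one considered in \cite{Auk}.

\begin{thm}\label{thm:ore}
Let $\alpha$ be an injective action with ideal images of a left Ore semigroup
$S$ on a C*-algebra $A$, and let $G=S^{-1}S$. Then
$A\rtimes_\alpha S\cong A\rtimes_{\hat\alpha}G$.
\end{thm}

\begin{proof}
A pair $(\pi,W)$ is covariant for $\hat\alpha$ exactly when
$\mu_g=(\hat\alpha_g,W_g)$ is a partial homomorphism $G\to N_\pi$. For $t\in S$
we have $\dom\hat\alpha_t=A$, and so $\mu_t^*\mu_t=1$. If $(\pi,T)$ is
covariant for $\alpha$ and $\rho_s=(\alpha_s,T_s)$, then $\hat\rho$ has first
coordinate $\hat\alpha$. Therefore Lemma \ref{lma:ore} with $P=N_\pi$ shows
that restriction to $S$ is a bijection between the covariant representations of
$\hat\alpha$ and those of $\alpha$. Since
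$\hat\rho_{s^{-1}t}=\rho_s^*\rho_t$, Lemma \ref{lma:gen} gives
$C^*(\pi,W)=C^*(\pi,T)$. As in the proof of Theorem \ref{thm:main}, a direct
sum makes $(\pi,W)$ and $(\pi,T)$ universal simultaneously.
\end{proof}

\section{E-unitarity and the role of the Ore condition}\label{secunitary}

An inverse semigroup is \emph{E-unitary} if only idempotents are sent to $1$ in
its maximal group homomorphic image. Corollary 3.5 of \cite{Auk} asserts that
$S^*$ is E-unitary if and only if $S$ embeds in a group. The ``if'' part is
correct for left Ore semigroups.

\begin{prp}
If $S$ is a left Ore semigroup, then $S^*$ is E-unitary.
\end{prp}

\begin{proof}
Let $\sigma\colon S^*\to G$ extend the inclusion $S\subset G$, and let
$\hat v\colon G\to S^*$ extend $s\mapsto v_s$ as in Lemma \ref{lma:ore}. The
natural order on $S^*$, where $x\le y$ if $x=ye$ for an idempotent $e$, is
compatible with products. By (\ref{partial}),
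$\hat v_g\hat v_h=\hat v_{gh}\hat v_h^*\hat v_h\le\hat v_{gh}$. Every
$x\in S^*$ is a product of elements $\hat v_s$ and $\hat v_{s^{-1}}$, so
$x\le\hat v_{\sigma(x)}$. If $x$ is trivial in the maximal group image, then
$\sigma(x)=1$. Hence $x\le1$, and $x$ is idempotent.
\end{proof}

In general the ``if'' part fails. A related distinction for special inverse
monoids, between E-unitarity and embedding of the right units in the maximal
group image, is studied by Gray and Kambites in \cite{GK}.

\begin{eg}
Consider the semigroup with unit
$$S=\langle a,b,c,d,x,y\mid by=ax,\ dy=cx\rangle .$$
Map it to the free group on $a,c,x,y$ by $b\mapsto axy^{-1}$,
$d\mapsto cxy^{-1}$, fixing the other generators. Replacing $by$ by $ax$, or
$dy$ by $cx$, lowers the number of letters $y$. So every element of $S$ is
represented by a word containing neither $by$ nor $dy$. The image of such a
word is already reduced, because each $y^{-1}$ is preceded by $x$ and is not
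followed by $y$. The word is recovered from its image by contracting the blocks
$axy^{-1}$ and $cxy^{-1}$. Thus $S$ embeds in a free group.

Let $a,b,c$ act on $\mathbb N$ as the identity, $x$ and $y$ as $n\mapsto2n$,
and $d$ as the transposition $\tau$ of $1$ and $3$. Both relations hold, since
$\tau$ fixes the even numbers. We get an isometric homomorphism $\rho$ from $S$
to the inverse semigroup of partial bijections of $\mathbb N$. The element
$w=v_b^*v_av_c^*v_d$ has $\tilde\rho_w=\tau$, so it is not idempotent. But in
any group the relations give $a^{-1}b=xy^{-1}=c^{-1}d$, so $w$ is trivial in
every group image of $S^*$. Hence $S^*$ is not E-unitary. In particular, the
E-unitary model in Corollary 3.4 of \cite{Auk} does not describe $S^*$ for this
$S$.

The same maps define an injective action $\alpha$ with ideal images on
$c_0(\mathbb N)$. Suppose that a partial action $\theta$ of some group
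containing $S$ extends $\alpha$. Equation (\ref{right}), whose proof did not
use the Ore condition, gives
$$\id=\alpha_a^{-1}\alpha_b=\theta_{a^{-1}b}=\theta_{c^{-1}d}
 =\alpha_c^{-1}\alpha_d=\alpha_d,$$
which is false. So the Ore condition in Theorem \ref{thm:ore} cannot be
weakened to embeddability in a group.
\end{eg}

\section{Conclusion}

The covariant representations of $S$, of $S^*$ and of $G$ are all lifts of an
action along the same homomorphism $N_\pi\to\mathcal I(A)$. The C*-algebraic
work consists of Lemmas \ref{lma:pairs} and \ref{lma:gen}, in which $S$ does
not appear. What remains is to extend a map with values in an inverse
semigroup. For $S^*$ this is its definition, and for $G$ it is a computation
with fractions. No structure theory of $S^*$ is involved, so the isomorphism
theorems are not affected by the failure of E-unitarity.

\end{document}
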